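\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\top}{\operatorname{top}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\Last}{\operatorname{Last}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{\bf The Metric Distortion of Voting With Short Ballots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In metric voting, agents rank $m$ alternatives by distance, and a rule that does not see the distances must elect an alternative of approximately minimum total distance. With complete rankings, the best approximation ratio (distortion) of a deterministic rule is $3$. Kempe (2020) studied what is possible when agents report only their top $k$ alternatives, or only $b$ bits, and left gaps in both models. We show that the optimal deterministic distortion with top-$k$ ballots is exactly $2m/k-1$ for all $k\le\frac{3-\sqrt5}{2}m$, and that this formula fails for every larger fraction of $m$. With $b$ bits, it is $(2+o(1))\,m/(b\ln 2)$ whenever $\log m\ll b\ll m$. A linear number of bits suffices for constant distortion, whereas any constant below $1+2\sqrt2$ requires $m\log_2 m-O(m)$ bits, essentially the whole ranking. Finally, the optimal randomized distortion with top-$k$ ballots is $3-\Theta(k/m)$. Our deterministic rules are analyzed through the $q$-cost, which Caragiannis, Shah, and Voudouris used to evaluate committees.
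\end{abstract}

\section{Introduction}

A voting rule sees how the agents order the alternatives, but not how strongly they feel about them. The \emph{distortion} of \citet{PR06} measures the resulting loss in the worst case. In its metric version, due to \citet{ABP15}, agents and alternatives are points of an unknown metric space, agents prefer closer alternatives, and the aim is to minimize the total distance of the agents from the winner. The optimal distortion of deterministic rules is $3$~\citep{GHS20,KK22}, and randomized rules can do better by a constant~\citep{CRWW24}.

These guarantees assume that everyone ranks all $m$ alternatives. Many ranked elections allow only a few names per ballot, and few voters could order a long list even if asked. \citet{Kem20} therefore studied two restricted models. In the first, each agent ranks only her top $k$ alternatives. He proved that deterministic rules have distortion at least $2m/k-1$, and gave a rule with distortion $O(m/k)$. \citet{AFP22} lowered the upper bound to $6m/k+1$, which leaves a gap of a factor of about three. In the second model, each agent sends an arbitrary $b$-bit summary of her ranking. Here Kempe's lower bound is $\Omega(m/b)$, while top-$k$ ballots give only $O(m\log m/b)$. For randomized rules with top-$k$ ballots, the optimum lies between $3-2/\lfloor m/k\rfloor$~\citep{GAX17} and $3-2/m$~\citep{Kem20}, and the latter bound makes no use of any position but the first. To the best of our knowledge, all three gaps have remained open. We ask:
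\begin{quote}
\emph{What is the best distortion that ballots of a given length can guarantee? How much of a ranking is needed to get close to the guarantee of complete rankings?}
\end{quote}

Our starting point comes from a different problem. \citet{CSV22} evaluate a committee by an agent's \emph{$q$-cost}, her distance from its $q$-th closest member. Their central observation is that two pigeonhole arguments make $q$-costs behave like distances. First, the top $q$ alternatives of one agent always include one that another agent ranks in position $q$ or lower, so a bound on the $q$-cost passes from one agent to the other. Second, top-$q$ sets that are confined to a small set must overlap. In their work, $q$ is part of the objective. We keep the usual single-winner objective, treat the set of \emph{all} alternatives as the committee, and let the rule choose $q$ as the first depth at which many ballots overlap. The lack of overlap at smaller depths then bounds the $q$-costs, without any knowledge of the unreported preferences.

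\subsection{Our Contributions}

Let $\rho^*=(3-\sqrt5)/2\approx0.382$. For top-$k$ ballots with $k\le\rho^*m$, we prove that the optimal deterministic distortion is exactly $2m/k-1$. It is attained by Bucklin's rule with the majority quota lowered to a $k/m$ fraction of the agents. The constant $\rho^*$ cannot be increased. For larger $k$ we obtain the upper bound $2+\sqrt5\approx4.236$, but we do not determine the exact value.

For $b$-bit ballots, we remove the logarithmic gap and also identify the leading constant. The optimal deterministic distortion is $\Theta(1+m/b)$ for all $b\ge8\log_2m$, and it is $(2+o(1))\,m/(b\ln2)$ when $b=\omega(\log m)$ and $b=o(m)$. The optimal ballots name a sparse sample of each prefix of the ranking.

In particular, $O(m)$ bits give constant distortion. We show that this constant cannot be close to $3$: any constant below $1+2\sqrt2\approx3.828$ requires $m\log_2m-O(m)$ bits. Likewise, top-$k$ ballots cannot achieve such a constant unless they omit only $O(1)$ alternatives.

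Finally, we give a randomized rule for top-$k$ ballots with distortion at most $3-k/(52m)$. Hence the best improvement over $3$ is of order exactly $k/m$. Table~\ref{tab:results} compares our bounds with the earlier ones.

\begin{table}[t]
\centering\small
\begin{tabular}{l|ccc}
 & Earlier lower & Earlier upper & This paper\\ \hline
Top $k$, $k\le\rho^*m$ & $2m/k-1$ & $6m/k+1$ & exactly $2m/k-1$\\[4pt]
Top $k$, $\rho^*m<k\le m-\omega(1)$ & $\max\{3,2m/k-1\}$ & $6m/k+1$ & $[1+2\sqrt2-o(1),\,2+\sqrt5]$\\[4pt]
$b$ bits, $\log m\ll b\ll m$ & $\Omega(m/b)$ & $O(m\log m/b)$ & $(2+o(1))\,m/(b\ln2)$\\[4pt]
$b$ bits, $m\le b\le m\log_2m-\omega(m)$ & $3$ & $O(m\log m/b)$ & $[1+2\sqrt2-o(1),\,O(1)]$\\[4pt]
Top $k$, randomized & $3-2/\lfloor m/k\rfloor$ & $3-2/m$ & $3-\Theta(k/m)$\\ \hline
\end{tabular}
\caption{Bounds on the optimal distortion. All rows but the last concern deterministic rules.}
\label{tab:results}
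\end{table}

\subsection{Related Work}

The closest works are those of \citet{Kem20} and \citet{AFP22}. The three lower bounds that our rules match are due to \citet{Kem20} and \citet{GAX17}. We include their short proofs so that the constants can be checked. In a related model, \citet{FP26} obtain constant distortion from approval ballots that are cast after a plurality poll. Our agents report once and know nothing about each other.

Scanning all rankings to a growing depth until a quota is met is the idea behind Bucklin's rule and the Expanding Approvals Rule of \citet{AL20}. \citet{KKK24} and \citet{KP24} analyze the latter in metric spaces, with complete rankings, and also compare the top-$q$ sets of different agents. The constant $2+\sqrt5$ occurs in those works and in that of \citet{MW19}. We claim no novelty for constant distortion of Bucklin-type rules on complete rankings. Our point is that a lower quota gives the exact optimum for truncated ones.

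With complete rankings, randomized rules have distortion at least $2.1126$ as $m\to\infty$~\citep{CR22}. The upper bound of $2.753$ by \citet{CRWW24} has been lowered by \citet{Fra26}, \citet{Sha26}, and \citet{CFH26}, among others. Our randomized rule borrows two ideas from this literature. One is the analysis by level sets around the optimal alternative~\citep{CR22,CRWW24}. The other is to let an agent choose from a random set that is in equilibrium, as with stable lotteries~\citep{CJMW20,Sha26} and ordinal Lindahl equilibria~\citep{SN26}. The additional difficulty here is that the random set may miss a short ballot entirely.

\section{Preliminaries}

An instance consists of a set $N$ of $n\ge1$ agents, a set $A$ of $m\ge2$ alternatives, a pseudometric $d$ on $N\cup A$, and a ranking $\succ_i$ of $A$ for each agent $i$. The rankings are \emph{consistent} with $d$: if $a\succ_i a'$, then $d(i,a)\le d(i,a')$. The \emph{social cost} of $a$ is $\SC(a)=\sum_{i\in N}d(i,a)$. We write $\top_q(i)$ for the set of the first $q$ alternatives of $\succ_i$, with $\top_0(i)=\varnothing$. We consider two kinds of rules.
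\begin{itemize}
\item A \emph{top-$k$ rule}, for $1\le k<m$, receives the first $k$ alternatives of each agent, in order. We say that the agent \emph{lists} them.
\item A \emph{$b$-bit rule} fixes a map from rankings to a set of at most $2^b$ messages, common to all agents and all $n$, and receives the message of each agent.
\end{itemize}
The \emph{distortion} of a rule is the least $D$ such that its winner $w$ satisfies $\E[\SC(w)]\le D\cdot\min_{a}\SC(a)$ on all instances with $m$ alternatives.

In upper bound proofs, $o$ is an optimal alternative, $\delta_i=d(i,o)$, and $\bar\delta=\SC(o)/n$. The symbol $\E_i$ denotes the average over agents. In lower bound proofs, it suffices to specify nonnegative distances between agents and alternatives such that
\begin{equation}\label{eq:quad}
d(i,a)\le d(i,a')+d(j,a')+d(j,a)\qquad\text{for all } i,j\in N,\ a,a'\in A,
\end{equation}
since shortest paths then extend them to a pseudometric.

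For $y\in N\cup A$ and $1\le q\le m$, the \emph{$q$-cost} $c_q(y)$ is the distance from $y$ to its $q$-th closest alternative. The next lemma is the first of the two pigeonhole steps in the proof of Lemma~2 of \citet{CSV22}.

\begin{lemma}\label{lem:transfer}
For all $y,z\in N\cup A$ and $1\le q\le m$, we have $c_q(y)\le d(y,z)+c_q(z)$.
\end{lemma}

\begin{proof}
The $q$ alternatives closest to $z$ and the $m-q+1$ alternatives farthest from $y$ have a common member $a$. Hence $c_q(y)\le d(y,a)\le d(y,z)+d(z,a)\le d(y,z)+c_q(z)$.
\end{proof}

\section{Exact Distortion With $k\le\rho^*m$}

Our first rule, \textsc{QuotaBucklin}, is given as Algorithm~\ref{alg:bucklin}. The ballots contain $nk$ entries in total, so some alternative is listed by at least $nk/m$ agents. Thus the rule finds a depth $q\le k$, and it is a top-$k$ rule.

\begin{algorithm}[ht]
$\rho\leftarrow\min\{k/m,\rho^*\}$\;
Find the least $q$ for which some alternative lies in $\top_q(i)$ for at least $\rho n$ agents $i$\;
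Elect any such alternative $w$\;
\caption{\textsc{QuotaBucklin}}\label{alg:bucklin}
\end{algorithm}

\begin{theorem}\label{thm:topk}
The distortion of \textsc{QuotaBucklin} is at most $2/\rho-1=\max\{2m/k-1,\ 2+\sqrt5\}$.
\end{theorem}

\begin{proof}
Give each agent mass $1/n$. Let $T$ be a set of agents of mass exactly $\rho$ who have $w$ among their top $q$ alternatives. If necessary, we split one agent into two identical parts for this purpose. Let $B=\{i: o\in\top_{q-1}(i)\}$. By the minimality of $q$, the mass of $B$ is less than $\rho$. Let $s\le\rho$ be the mass of $T\cap B$.

Choose $j\notin B$ with the least $\delta_j$, and put $r=\delta_j$ and $\Delta=d(w,o)$. Agent $j$ ranks $o$ in position $q$ or lower, so $c_q(j)\le r$. We bound the excess $e_i=d(i,w)-\delta_i$ of each agent:
\begin{itemize}
\item If $i\in T\cap B$, Lemma~\ref{lem:transfer} gives $d(i,w)\le c_q(i)\le d(i,j)+c_q(j)\le\delta_i+2r$. So $e_i\le2r$.
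\item If $i\in T\setminus B$, then $i$ ranks $w$ at least as high as $o$. So $e_i\le0$.
\item If $i\notin T$, the triangle inequality gives $e_i\le\Delta$.
\end{itemize}
Averaging, we get
\begin{equation}\label{eq:excess}
\E_i[e_i]\le(1-\rho)\Delta+2sr\le(1-\rho)\Delta+2\rho r.
\end{equation}

Next we bound the optimal cost from below. Every agent satisfies $\Delta\le\delta_i+d(i,w)=2\delta_i+e_i$. Hence the agents of $T$ contribute at least $\rho\Delta-2sr$ to $2\bar\delta$. The agents outside $T\cup B$ have mass at least $1-2\rho+s$, and each has $\delta_i\ge r$. Therefore
\begin{equation}\label{eq:opt}
2\bar\delta\ge\rho\Delta-2sr+2(1-2\rho+s)r=\rho\Delta+2(1-2\rho)r.
\end{equation}
Since $\rho\le\rho^*$, we have $\rho^2-3\rho+1\ge0$, which is the same as $\rho\le\frac{1-\rho}{\rho}(1-2\rho)$. Comparing \eqref{eq:excess} and \eqref{eq:opt} term by term gives $\E_i[e_i]\le\frac{1-\rho}{\rho}\cdot2\bar\delta$. That is, $\SC(w)\le(2/\rho-1)\SC(o)$.
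\end{proof}

We now turn to lower bounds. The following metric will be used here and in Section~\ref{sec:almost}.

\begin{lemma}\label{lem:metric}
Let $w\in W\subseteq A$ and $o\in A\setminus W$. Suppose that the agents are partitioned into three types. Agents of type 1 rank all of $A\setminus W$ above all of $W$, agents of type 2 rank $o$ above all of $W$, and agents of type 3 are unrestricted. Then there is a consistent pseudometric in which $(d(i,o),d(i,w))$ equals $(1,5)$, $(1,3)$, and $(2,2)$ for the three types, respectively.
\end{lemma}

\begin{proof}
An agent of type 1 is at distance $1$ from the alternatives in $A\setminus W$ and $5$ from those in $W$. An agent of type 2 is at distance $1$ from $o$ and from everything she ranks above $o$, and $3$ from the rest. An agent of type 3 is at distance $2$ from every alternative. These distances are consistent with the rankings. They are all at least $1$, so \eqref{eq:quad} needs checking only when $d(i,a)=5$. In that case $a\in W$. If $j$ has type 3, then $d(j,a')+d(j,a)=4$. Otherwise $d(j,a)\ge3$. Either way, the right side of \eqref{eq:quad} is at least $5$.
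\end{proof}

The first bound in the next theorem is due to \citet{Kem20}. The second shows where it stops being tight.

\begin{theorem}\label{thm:topk-lb}
Every deterministic top-$k$ rule has distortion at least $\max\left\{\frac{2m}{k}-1,\ \frac{5m-2k-1}{m+1}\right\}$.
\end{theorem}

\begin{proof}
Let $A=\{a_1,\dots,a_m\}$ and $n=m$, and let agent $i$ list $a_i,\dots,a_{i+k-1}$, with indices modulo $m$. The winner $w$ is listed by exactly $k$ agents. Complete the rankings so that the other $m-k$ agents rank $w$ last.

For the first bound, use the real line. Put $w$ at $2$, the agents who list $w$ at $1$, and all other agents and alternatives at $0$. Then $\SC(w)=2m-k$, while every other alternative has social cost $k$.

For the second bound, apply Lemma~\ref{lem:metric} with $W=\{w\}$ and with $o$ the cyclic predecessor of $w$. The $m-k$ agents who omit $w$ have type 1. The $k-1$ agents who list $w$ but not first have type 2. The remaining agent has type 3. Then $\SC(w)=5m-2k-1$ and $\SC(o)=m+1$.
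\end{proof}

\begin{corollary}
For $k\le\rho^*m$, the optimal distortion of deterministic top-$k$ rules is exactly $2m/k-1$. If $k/m$ tends to a constant $\rho>\rho^*$ as $m\to\infty$, then the optimal distortion exceeds $2m/k-1$ by $\Omega(1)$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:topk} and~\ref{thm:topk-lb}. For the second statement, note that $5-2\rho>2/\rho-1$ for all $\rho\in(\rho^*,1]$.
\end{proof}

\section{Asymptotically Exact Distortion With $b$ Bits}

To reach distortion about $2L$, \textsc{QuotaBucklin} asks each agent for $m/L$ names, at about $\log_2m$ bits per name. We now show that a constant number of bits per name is enough if the agent has some freedom in which names to give.

Fix an integer $L\ge8$, and in this section let $k=\lceil m/L\rceil$. A \emph{sketch} of a ranking is a sequence $(a_1,\dots,a_k)$ of distinct alternatives in which each $a_j$ is among the first $(j-1)L+1$ alternatives of the ranking. Note that $(k-1)L+1\le m$. A standard random covering argument shows that few sequences are needed to sketch all rankings.

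\begin{lemma}\label{lem:code}
There is a set $\mathcal C$ of at most $m^3e^{m/(L-1)}$ sequences that contains a sketch of every ranking.
\end{lemma}

\begin{proof}
A ranking has $\prod_{j=1}^k((j-1)(L-1)+1)\ge(L-1)^{k-1}(k-1)!$ sketches. Since $m\le kL$, a uniformly random element of $A^k$ is one of them with probability
\[
p\ge\frac1m\Big(1-\frac1L\Big)^{k-1}\frac{k!}{k^k}\ge\frac1m\,e^{-(k-1)/(L-1)}\,e^{-(k-1)}\ge\frac1m\,e^{-m/(L-1)}.
\]
Here we used $1-1/L\ge e^{-1/(L-1)}$, $k!/k^k\ge e^{1-k}$, and $(k-1)L\le m$. Draw $\lfloor m^2/p\rfloor$ sequences independently. The expected number of rankings without a sketch is at most $m!\,e^{1-m^2}<1$.
\end{proof}

Our rule, \textsc{SparseBucklin} (Algorithm~\ref{alg:sparse}), uses the parameters
\[
\eta=L^{-1/3}\le\frac12,\qquad\theta=\frac{1-\eta}{(1+\eta)L},
\]
and the largest power of two $Q$ with $Q\le\max\{1,m/L^2\}$. Note that $m\le2L^2Q$.

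\begin{algorithm}[ht]
Each agent $i$ sends the unordered sets $\top_q(i)$ for $q=1,2,4,\dots,Q$, and the first sketch $(a^i_1,\dots,a^i_k)$ of her ranking in $\mathcal C$\;
For $q=1,2,4,\dots,Q$, hold a \emph{dense round}, in which $i$ approves $\top_q(i)$\;
Then, for $j=1,\dots,k$, hold a \emph{sparse round}, in which $i$ approves $\{a^i_1,\dots,a^i_j\}$\;
In the first round in which some alternative has at least $\theta n$ approvals, elect such an alternative\;
\caption{\textsc{SparseBucklin}}\label{alg:sparse}
\end{algorithm}

The rounds are simulated by the rule and need no further communication. A round \emph{fails} if no alternative has $\theta n$ approvals. The last round cannot fail, because $k/m\ge1/L\ge\theta$. Dense round $q$ has \emph{depth} $q$ and \emph{size} $q$. Sparse round $j$ has depth $(j-1)L+1$ and size $j$. Thus, in a round of depth $q$ and size $t$, each agent $i$ approves $t$ members of $\top_q(i)$. By Lemma~\ref{lem:transfer}, each alternative $a$ that she approves satisfies
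\begin{equation}\label{eq:approved}
d(o,a)\le\delta_i+c_q(i)\le c_q(o)+2\delta_i.
\end{equation}

The next lemma is our version of the second pigeonhole step. Approval sets that overlap little cannot be confined to a small set, so a failed round reveals many alternatives close to $o$. Let $R=2\bar\delta/\eta$.

\begin{lemma}\label{lem:growth}
If a round of depth $q$ and size $t$ fails, then $c_s(o)\le c_q(o)+R$ for every positive integer $s\le\min\{m,(1+\eta)Lt+1\}$. If that round is dense, then also $c_q(o)\le R$.
\end{lemma}

\begin{proof}
Call agent $i$ \emph{near} if $2\delta_i\le R$. By Markov's inequality, at least $(1-\eta)n$ agents are near. They give at least $(1-\eta)nt$ approvals, and each alternative receives fewer than $\theta n$. So they approve more than $(1-\eta)t/\theta=(1+\eta)Lt$ distinct alternatives, and hence at least $s$. By \eqref{eq:approved}, all of these are within $c_q(o)+R$ of $o$.

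Since $\theta\le1-\eta$, some near agent $i$ does not approve $o$. If the round is dense, her top $q$ alternatives are then within $\delta_i$ of her, and so within $2\delta_i\le R$ of $o$.
\end{proof}

\begin{theorem}\label{thm:bits}
For every integer $L\ge8$, the distortion of \textsc{SparseBucklin} is at most $2L+O(L^{2/3}\log L)$, with an absolute implied constant. Its number $M$ of possible messages satisfies
\[
\ln M\le\frac{m}{L-1}+\frac{m}{L^2}\ln(8eL^2)+4\ln m.
\]
\end{theorem}

\begin{proof}
We first count the messages. If $m<L^2$, then $Q=1$ and there are $m$ possibilities for the reported sets. Otherwise, since the sets are nested, there are at most
\[
\binom mQ\,2^{Q+Q/2+\cdots}\le(4em/Q)^Q\le(8eL^2)^{m/L^2}
\]
possibilities. Together with Lemma~\ref{lem:code}, this gives the bound on $M$.

Now let $w$ be elected in a round of depth $q$. At least $\theta n$ agents approve $w$ in that round, so one of them has $\delta_i\le\bar\delta/\theta$. By \eqref{eq:approved},
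\[
\SC(w)/n\le\bar\delta+d(o,w)\le(1+2/\theta)\bar\delta+c_q(o).
\]
We have $2/\theta\le2L(1+4\eta)=2L+8L^{2/3}$ and $R/\eta=2L^{2/3}\bar\delta$. So it suffices to prove that $c_q(o)\le O(\eta^{-1}\log L)\cdot R$.

\paragraph{Case 1: $w$ is elected in a dense round.}
If $q=1$, then $c_q(o)=0$. Otherwise dense round $q/2$ failed, and the two parts of Lemma~\ref{lem:growth} give $c_q(o)\le c_{q/2}(o)+R\le2R$.

\paragraph{Case 2: $w$ is elected in sparse round $j^*$.}
Write $\beta_j=c_{(j-1)L+1}(o)$. This is nondecreasing in $j$, and $c_q(o)=\beta_{j^*}$. Let $j_0=\lceil Q/L\rceil$. Dense round $Q$ failed and $(j_0-1)L+1\le Q$, so $\beta_{j_0}\le R$. If $j^*\le j_0$, we are done. Otherwise, each sparse round $j<j^*$ failed, and Lemma~\ref{lem:growth} gives
\[
\beta_{j'}\le\beta_j+R\qquad\text{for } j'=\min\{j^*,\lceil(1+\eta)j\rceil\}.
\]
Since $m\le2L^2Q$, we have $j^*\le k\le2L^2j_0$. Starting from $j_0$, the step $j\mapsto j'$ therefore reaches $j^*$ after at most $\lceil\ln(2L^2)/\ln(1+\eta)\rceil=O(\eta^{-1}\log L)$ applications. This proves the bound on $\beta_{j^*}$.
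\end{proof}

The argument of \citet{Kem20} gives a lower bound with the same leading constant.

\begin{theorem}[after \citealt{Kem20}]\label{thm:bits-lb}
Every deterministic $b$-bit rule has distortion at least $2(m-1)/(b\ln2)$.
\end{theorem}

\begin{proof}
Suppose the distortion $D$ is finite. For a sequence $\sigma$ of distinct alternatives, let $\mathcal M(\sigma)$ be the nonempty set of messages of rankings that end with $\sigma$. Suppose that $\sigma$ omits at least two alternatives. Take one agent for each message in $\mathcal M(\sigma)$, and let $w$ be the winner. Then $w$ is not in $\sigma$. Otherwise we could put the alternatives of $\sigma$ at $2$ and everything else at $0$ on the line, and the distortion would be infinite.

Let $\varphi<1$ be the fraction of these agents whose message is not in $\mathcal M(w\sigma)$. Put them at $1$, put $w$ and the alternatives of $\sigma$ at $2$, and put all other agents and alternatives at $0$. Every agent has a ranking consistent with both this metric and her message. The average cost of $w$ is $2-\varphi$, and that of an alternative at $0$ is $\varphi$. Hence $\varphi\ge2/(D+1)$. It follows that $D>1$ and $|\mathcal M(w\sigma)|\le\frac{D-1}{D+1}|\mathcal M(\sigma)|$. Applying this $m-1$ times, starting from the empty sequence, gives
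\[
2^b\ge\Big(\frac{D+1}{D-1}\Big)^{m-1}\ge e^{2(m-1)/D}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:bits}
For $b\ge8\log_2m$, the optimal distortion of deterministic $b$-bit rules is $\Theta(1+m/b)$. If $b=\omega(\log m)$ and $b=o(m)$, it is $(2+o(1))\,m/(b\ln2)$.
\end{corollary}

\begin{proof}
The lower bounds follow from Theorem~\ref{thm:bits-lb}. For $L\ge8$, Theorem~\ref{thm:bits} gives $\ln M\le3m/L+4\ln m$. This is at most $b\ln2$ for $L=\max\{8,\lceil6m/(b\ln2)\rceil\}$, which proves the first statement. For the second, fix $\varepsilon>0$ and let $L=\lceil(1+\varepsilon)m/(b\ln2)\rceil$, which tends to infinity. Then $\ln M\le(1+o(1))m/L+o(b)\le b\ln2$ for large $m$, and the distortion is at most $(2+o(1))L$. Now let $\varepsilon\to0$.
\end{proof}

\section{Distortion Above $3$ With Almost Complete Rankings}\label{sec:almost}

By Corollary~\ref{cor:bits}, $O(m)$ bits give constant distortion. One might expect the distortion to approach $3$ as the number of bits per alternative grows. This is false, even if the agents send all but a vanishing fraction of the bits of their rankings.

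\begin{theorem}\label{thm:almost}
Let $h\ge2$ be an integer. A deterministic rule has distortion at least $1+2\sqrt2-3/h$ if it is a top-$k$ rule with $k\le m-h$, or a $b$-bit rule with $2^b<m!/(h-1)^m$.
\end{theorem}

\begin{proof}
View a top-$k$ ballot as a message too. For a message $\xi$ and a set $S\subseteq A$, let $\Last_\xi(S)$ be the set of all $a\in S$ such that some ranking with message $\xi$ begins with the members of $S\setminus\{a\}$, followed by $a$. We claim that $|\Last_\xi(S)|\ge h$ for some $\xi$ and $S$. For a top-$k$ rule, take any ballot and $S=A$. For a $b$-bit rule, suppose the claim fails. Build a ranking with message $\xi$ from the bottom up. When $S$ is the set of alternatives not yet placed, the next one must belong to $\Last_\xi(S)$. So at most $(h-1)^m$ rankings have message $\xi$. This gives $m!\le2^b(h-1)^m$, a contradiction.

Fix such $\xi$ and $S$, and a cyclically ordered set $H\subseteq\Last_\xi(S)$ of size $h$. Let $\alpha\in(0,1)$ be rational. An $\alpha$ fraction of the agents, called \emph{ambiguous}, send $\xi$. The other agents are divided equally among the $h$ cyclic shifts of $H$. Each of them ranks $H$ first, according to her shift, and then the other alternatives in a fixed order. Let $w$ be the winner for the resulting messages.

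\paragraph{Case 1: $w\notin H$.}
On the line, put the ambiguous agents at $1$, the other agents and $H$ at $0$, and $A\setminus H$ at $2$. The average cost of $w$ is $2-\alpha$, and that of a member of $H$ is $\alpha$. The distortion is at least $2/\alpha-1$.

\paragraph{Case 2: $w\in H$.}
Give every ambiguous agent a ranking with message $\xi$ that begins with $S\setminus\{w\}$. Apply Lemma~\ref{lem:metric} with $W=\{w\}\cup(A\setminus S)$ and with $o$ the predecessor of $w$ in $H$. The ambiguous agents have type 1. The agents whose shift begins with $w$, a fraction $u=(1-\alpha)/h$, have type 3. All others have type 2. The distortion is at least
\[
\frac{3+2\alpha-u}{1+u}\ge3+2\alpha-(4+2\alpha)u.
\]

So the distortion is at least the smaller of these two bounds, for every rational $\alpha$. As $\alpha\to\sqrt2-1$, they tend to $1+2\sqrt2$ and $1+2\sqrt2-2\sqrt2/h$.
\end{proof}

Taking $h=\lfloor3/\varepsilon\rfloor+1$ and using $m!\ge(m/e)^m$ gives the following.

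\begin{corollary}
For $\varepsilon\in(0,1)$, every deterministic $b$-bit rule with distortion at most $1+2\sqrt2-\varepsilon$ has $b\ge m\log_2m-m\log_2(3e/\varepsilon)$.
\end{corollary}

\section{Distortion $3-\Theta(k/m)$ With Randomization}

We return to top-$k$ ballots and allow the rule to randomize. In this section, let $\theta=k/(50m)$. Given weights $\mu_a\ge0$ for $a\in A$, write $\mu(S)=\sum_{a\in S}\mu_a$. A \emph{sample} contains each alternative $a$ independently with probability $1-e^{-\mu_a}$, so it misses a set $S$ with probability $e^{-\mu(S)}$. An agent \emph{picks} her favorite sampled alternative among those she lists, if there is one. Let $p_i(a)$ be the probability that agent $i$ picks $a$, and let $\nu_i=e^{-\mu(\top_k(i))}$ be the probability that she picks nothing. Put $\pi_a=\E_i[p_i(a)]$, $\pi(S)=\sum_{a\in S}\pi_a$, and $\nu=\E_i[\nu_i]=1-\pi(A)$.

\begin{lemma}\label{lem:eq}
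There are weights $\mu$, depending only on the ballots, such that:
\begin{enumerate}
\item[(a)] $\pi_a=\theta\mu_a$ for every $a\in A$;
\item[(b)] for every $a\in A$, a uniformly random agent picks an alternative that she ranks below $a$ with probability at most $\theta$;
\item[(c)] $\nu\le1/50$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi(x)=(1-e^{-x})/x$, with $\phi(0)=1$. This function is continuous, $\phi(x)\ge e^{-x}$, and $\phi(x)<1/x$ for $x>0$. Define
\[
P_a(\mu)=\phi(\mu_a)\cdot\E_i\Big[\one[a\in\top_k(i)]\,e^{-\mu(\{a':\,a'\succ_ia\})}\Big].
\]
This depends only on the ballots, and $\pi_a=\mu_aP_a(\mu)$. Consider the map on $[0,1/\theta]^A$ that replaces each $\mu_a$ by the point of $[0,1/\theta]$ closest to $\mu_a+P_a(\mu)-\theta$. By Brouwer's theorem, it has a fixed point $\mu$. No coordinate of $\mu$ equals $1/\theta$, since then $P_a(\mu)<\theta$. Hence $P_a(\mu)\le\theta$ for all $a$, with equality when $\mu_a>0$. This proves (a). As $\phi(x)\ge e^{-x}$, it also gives
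\begin{equation}\label{eq:price}
\E_i\Big[\one[a\in\top_k(i)]\,e^{-\mu(\{a':\,a'\succeq_ia\})}\Big]\le\theta\qquad\text{for all }a\in A.
\end{equation}
An agent picks below $a$ only if she lists $a$ and the sample misses $\{a':a'\succeq_ia\}$, so (b) follows. Finally, sum \eqref{eq:price} over $a$. Each agent $i$ contributes $k$ terms that are at least $\nu_i$. So $k\nu\le m\theta$, which is (c).
\end{proof}

\begin{algorithm}[ht]
Choose weights $\mu$ as in Lemma~\ref{lem:eq}\;
Draw a sample and, independently, a uniformly random agent $i$\;
If $i$ picks an alternative, elect it\;
Otherwise, elect her first choice with probability $1-\theta/2$, and return to line 2 with probability $\theta/2$\;
\caption{\textsc{SampledDictator}}\label{alg:random}
\end{algorithm}

Our rule is Algorithm~\ref{alg:random}. Its analysis reduces to one inequality about sets of alternatives. For a nonempty set $K\subseteq A$ and an agent $i$, let $Z_i(K)$ be the set of alternatives that $i$ ranks below all of $K$, and let $Y_i(K)=A\setminus(K\cup Z_i(K))$. These sets refer to the complete rankings and are used only in the analysis. Let $t(K)=\E_i[\sum_{a\in Y_i(K)}p_i(a)]$.

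\begin{lemma}\label{lem:level}
For every nonempty $K\subseteq A$, we have $\E_i[\pi(Z_i(K))]\le(1-\theta/2)\,t(K)$.
\end{lemma}

\begin{proof}
We omit the argument $K$. Let $\ell=\E_i[\sum_{a\in Z_i}p_i(a)]$ and $y=\E_i[\mu(Y_i)]$. Then $\pi(A\setminus K)=t+\ell$, and Lemma~\ref{lem:eq}(a) gives $\E_i[\pi(Z_i)]=t+\ell-\theta y$. So we must show that
\begin{equation}\label{eq:goal}
y\ge\ell/\theta+t/2.
\end{equation}
Agent $i$ picks from $Y_i$ only if the sample meets $Y_i$. By Jensen's inequality, $t\le\E_i[1-e^{-\mu(Y_i)}]\le1-e^{-y}$. Hence $y\ge-\ln(1-t)\ge t$. Also $\ell\le\theta$, by Lemma~\ref{lem:eq}(b) applied to any member of $K$.

\paragraph{Case 1: $t\ge3/4$.}
The function $-\ln(1-t)-t/2$ is increasing, and $\ln4-3/8>1$. So $y\ge1+t/2$, which implies \eqref{eq:goal}.

\paragraph{Case 2: $t<3/4$.}
Now $\pi(K)=1-\nu-t-\ell\ge0.21$, so $\mu(K)\ge0.21/\theta$. For $a\in Z_i$, agent $i$ picks $a$ only if the sample contains $a$ and misses $K$. Thus $p_i(a)\le\mu_ae^{-\mu(K)}$, and
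\[
\ell\le\mu(A\setminus K)\,e^{-\mu(K)}\le\frac{t+\ell}{\theta}\,e^{-0.21/\theta}\le\frac\theta3\,(t+\ell).
\]
The last step uses $1/\theta\ge50$ and the fact that $x^2e^{-0.21x}$ is decreasing for $x\ge50$, with value below $0.07$ at $x=50$. It follows that $\ell/\theta\le t/(3-\theta)\le t/2$. Together with $y\ge t$, this gives \eqref{eq:goal}.
\end{proof}

\begin{theorem}\label{thm:random}
For every $1\le k<m$, the distortion of \textsc{SampledDictator} is at most $3-k/(52m)$.
\end{theorem}

\begin{proof}
Let $x_a=d(o,a)$ and $z_i(a)=\min\{x_{a'}:a\succeq_ia'\}$. By consistency and the triangle inequality,
\begin{equation}\label{eq:z}
d(i,a)\le\delta_i+z_i(a)\qquad\text{and hence}\qquad x_a\le2\delta_i+z_i(a).
\end{equation}
For $\tau\ge0$, let $K_\tau=\{a:x_a\le\tau\}$, which contains $o$. Then $a\in Z_i(K_\tau)$ exactly when $\tau<z_i(a)$, and $a\in Y_i(K_\tau)$ exactly when $z_i(a)\le\tau<x_a$. Write $F(a)=\SC(a)/n-\bar\delta$. By \eqref{eq:z} and Lemma~\ref{lem:level},
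\begin{align*}
\sum_a\pi_aF(a)&\le\sum_a\pi_a\,\E_i[z_i(a)]=\int_0^\infty\E_i[\pi(Z_i(K_\tau))]\,d\tau\le\Big(1-\frac\theta2\Big)\int_0^\infty t(K_\tau)\,d\tau\\
&=\Big(1-\frac\theta2\Big)\,\E_i\Big[\sum_ap_i(a)\,(x_a-z_i(a))\Big]\le\Big(1-\frac\theta2\Big)\,\E_i[(1-\nu_i)\,2\delta_i].
\end{align*}
The first choice $f_i$ of agent $i$ satisfies $F(f_i)\le x_{f_i}\le2\delta_i$. One pass through lines 2--4 elects an alternative with probability $1-\nu\theta/2$. Therefore the winner $w$ satisfies
\[
\E[F(w)]=\frac{\sum_a\pi_aF(a)+(1-\theta/2)\,\E_i[\nu_iF(f_i)]}{1-\nu\theta/2}\le\frac{1-\theta/2}{1-\nu\theta/2}\cdot2\bar\delta\le\big(2-(1-\nu)\theta\big)\,\bar\delta.
\]
So the distortion is at most $3-(1-\nu)\theta$. By Lemma~\ref{lem:eq}(c), $(1-\nu)\theta\ge49k/(2500m)\ge k/(52m)$.
\end{proof}

\begin{corollary}
The optimal distortion of randomized top-$k$ rules is $3-\Theta(k/m)$.
\end{corollary}

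\begin{proof}
It remains to recall the lower bound $3-2/r\ge3-4k/m$ of \citet{GAX17}, where $r=\lfloor m/k\rfloor$. It is trivial for $r=1$. For $r\ge2$, partition $A$ into $r$ blocks of size at least $k$, and for each block take one agent who lists only members of that block. Some block contains the winner with probability at least $1/r$. Put that block at $2$, its agent at $1$, and all other agents and alternatives at $0$. The optimal social cost is $1$, and the expected social cost of the winner is at least $1+(2r-2)/r$.
\end{proof}

\section{Extensions and Open Problems}

We used the $q$-cost, originally an objective for committees, to analyze single-winner elections with short ballots. For $k\le\rho^*m$, the optimal rule needs even less information than the ballots contain. \textsc{QuotaBucklin} reads only the number of times each alternative appears in each position. These counts can be tallied in separate precincts and added, with no loss in the worst-case guarantee.

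Several questions remain. For $\rho^*m<k<m-1$, the exact deterministic distortion is open. When $m-k$ is large, our bounds place it between about $3.83$ and $4.24$. Similarly, we do not know the least distortion achievable with $O(m)$ bits, or the right constant in the randomized bound $3-\Theta(k/m)$. Finally, \textsc{QuotaBucklin} runs in polynomial time, but the set $\mathcal C$ of Lemma~\ref{lem:code} and the weights of Lemma~\ref{lem:eq} come from existence arguments. Efficient constructions of both would be valuable.

\end{document}
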